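# Geometric Construction of Highest Weight Modules for Generalized Kac–Moody Superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a symmetric even integral Borcherds–Cartan matrix, Kang, Kashiwara and Schiffmann realized the crystal $B(\lambda)$ on the irreducible components of Lagrangian subvarieties of quiver varieties with loops. We show that the top Borel–Moore homology of the same varieties is the irreducible module $V(\lambda)$. The components form a dual perfect basis, and the crystal theorem follows. We assume only that the block of the matrix indexed by the real simple roots is symmetric. The matrix need not be even, integral or symmetrizable. The construction also covers odd imaginary simple roots and tensor products.

## Introduction

A quiver without loops gives two geometric pictures of an integrable highest weight module of the associated Kac–Moody algebra. Nakajima [N1] realized the module on the top homology of a Lagrangian subvariety of his quiver variety. Saito [Sai], building on [KS], realized its crystal on the irreducible components of that subvariety. Both pictures extend to tensor products [N2].

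For the generalized Kac–Moody algebras of Borcherds [Bor], the quiver acquires loops. Kang, Kashiwara and Schiffmann [KKS1, KKS2] defined Lagrangian subvarieties $\mathcal L(\lambda;\alpha)$ on which half of the loops are regular semisimple. They proved that the components form the crystal $B(\lambda)$ of [JKK]. Their matrix is symmetric, integral and even on the diagonal, and they do not construct the module.

Later work on quivers with loops turned to larger algebras. Bozec [Boz] introduced larger Lagrangians and generalized crystals, with infinitely many generators at each imaginary vertex. Hennecart [H] realized the positive part of Bozec's algebra in top homology. Davison, Hennecart and Schlegel Mejia [DHS] decomposed the cohomology of Nakajima varieties under the BPS Lie algebra. In these works the Cartan matrix comes from a symmetrized Euler form, so it is again symmetric, even and integral. In another direction, [Sav, NT, GLS, HJV] realize crystals of symmetrizable Kac–Moody algebras.

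In this article we construct the module on the varieties of [KKS2]. Let $A$ be any Borcherds–Cartan matrix with real entries such that

$$a_{ij}=a_{ji}\quad\text{whenever } a_{ii}=a_{jj}=2. \tag{S}$$

Declare any set of imaginary indices to be odd. For every dominant weight $\lambda$ we obtain an isomorphism

$$\bigoplus_\alpha H_{\rm top}\bigl(\mathcal L(\lambda;\alpha),\mathcal E\bigr)\cong V(\lambda).$$

Here $\mathcal E$ is a sign local system, which is trivial when no index is odd. We realize $V(\lambda^1)\otimes\cdots\otimes V(\lambda^r)$ in the same way (Theorem 4.3). The Kashiwara operators of [KKS2] are the leading terms of the action on fundamental classes (Theorem 5.2). This recovers their theorem and extends it (Corollary 5.3). We do not treat matrices that violate (S), and these varieties cannot realize them (Proposition 5.4).

The proof has three steps. First, diagonalizing one loop at each imaginary vertex shows that $\mathcal L(\lambda;\alpha)$ is a free finite quotient of the product of a configuration space and a Lagrangian for a quiver without loops. Second, an equivariant Hecke operator lets us prescribe each entry of an imaginary row of $A$ separately. Third, a positivity argument shows that the resulting module is irreducible.

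Replacing an imaginary index by infinitely many real ones is Ishii's device for path models [I]. Passing from multiplicity-free weights to general ones by symmetrization appears in [SV]. Hecke operators twisted by tautological classes occur in Varagnolo's Yangian action [V].

## 1. The Module $V(\lambda)$

Let $I$ be a finite or countable set. A real matrix $A=(a_{ij})_{i,j\in I}$ is a *Borcherds–Cartan matrix* if

1. $a_{ii}=2$ or $a_{ii}\le0$, and $a_{ij}\le 0$ for $i\ne j$;
2. $a_{ij}\in\mathbf Z$ whenever $a_{ii}=2$;
3. $a_{ij}=0$ if and only if $a_{ji}=0$.

An index is *real* if $a_{ii}=2$ and *imaginary* otherwise, so $I=I^{\rm re}\sqcup I^{\rm im}$. Fix $I^{\rm odd}\subset I^{\rm im}$. Put $|i|=1$ for $i\in I^{\rm odd}$ and $|i|=0$ otherwise. We assume (S) everywhere except in Proposition 5.4.

Choose a complex vector space $\mathfrak h$ with linearly independent $h_i\in\mathfrak h$ and linearly independent $\alpha_i\in\mathfrak h^*$ such that $\langle h_i,\alpha_j\rangle=a_{ij}$. Put $Q_+=\sum\mathbf Z_{\ge0}\alpha_i$. Let $\hat{\mathfrak g}$ be the Lie superalgebra generated by $\mathfrak h$ and elements $e_i,f_i$ of parity $|i|$, subject to

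$$[h,h']=0,\quad [h,e_i]=\langle h,\alpha_i\rangle e_i,\quad [h,f_i]=-\langle h,\alpha_i\rangle f_i,\quad [e_i,f_j]=\delta_{ij}h_i .$$

The *generalized Kac–Moody superalgebra* $\mathfrak g$ is its quotient by the largest ideal meeting $\mathfrak h$ trivially. The irreducible $\hat{\mathfrak g}$-module $V(\lambda)$ of highest weight $\lambda$ is a $\mathfrak g$-module. We call $\lambda$ *dominant* if the numbers $\lambda_i=\langle h_i,\lambda\rangle$ are real and nonnegative, and are integers for real $i$.

Put $\tilde I=I^{\rm re}\sqcup(I^{\rm im}\times\mathbf N)$, with projection $p\mapsto\underline p$ to $I$. We call $p$ real or imaginary according to $\underline p$. A finite sum $\beta=\sum_p\beta_p\,p$ with $\beta_p\in\mathbf Z_{\ge0}$ is *thin* if $\beta_p\le1$ for all imaginary $p$. For thin $\beta$, write

$$\underline\beta=\sum_p\beta_p\alpha_{\underline p},\qquad J(\beta)=\{p\text{ imaginary}\;;\;\beta_p=1\}.$$

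Let $\mathfrak S$ be the group of permutations of $\tilde I$ over $I$. It acts transitively on the thin $\beta$ with given $\underline\beta$. Let $\mathfrak S_\beta$ be the finite group of permutations of $J(\beta)$ over $I$.

For thin $\beta$, let $\mathcal F_\beta$ be the real vector space whose basis consists of the words $p_1\cdots p_m$ with $\sum_k p_k=\beta$. Define

$$D_p(p_1\cdots p_m)=\sum_{k:\,p_k=p}\Bigl\langle h_{\underline p},\ \lambda-\sum_{l>k}\alpha_{\underline{p_l}}\Bigr\rangle\; p_1\cdots\widehat{p_k}\cdots p_m .$$

Define a bilinear form on $\mathcal F_\beta$ by

$$S_{A,\lambda}(p_1\cdots p_m,\,y)=D_{p_m}\cdots D_{p_1}y\in\mathcal F_0=\mathbf R .$$

We call $(A,(\lambda_i))$ and $(A',(\lambda'_i))$ *similar* if they have the same real indices and

- for real $i$, we have $\lambda_i=\lambda_i'$ and $a_{ij}=a'_{ij}$ for all $j$;
- for imaginary $i$, we have $\lambda_i=0\Leftrightarrow\lambda'_i=0$, and $a_{ij}=0\Leftrightarrow a'_{ij}=0$ for all $j$.

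**Proposition 1.1.** *For dominant $\lambda$, the form $S_{A,\lambda}$ is symmetric and positive semidefinite. Similar dominant data give forms with the same kernel.*

*Proof.* If all indices are real, the form is the pullback of the contravariant form of an irreducible integrable module over a symmetric Kac–Moody algebra. That form is positive definite [Kac, Theorem 11.7]. We reduce to this case.

Let $J=J(\beta)$, and let $R$ be the set of real elements in the support of $\beta$. For $p\in J$, let $D_{p,\infty}$ delete the letter $p$. Let $D_{p,q}$ delete $p$ and multiply by the number of letters $q$ to its right. Then

$$D_p=\lambda_{\underline p}\,D_{p,\infty}+\sum_{q\ne p}(-a_{\underline p\,\underline q})\,D_{p,q}.$$

Each $D_p$ with $p\in J$ occurs exactly once in the definition of the form. Hence

$$S_{A,\lambda}=\sum_\phi c_\phi S_\phi. \tag{1.1}$$

Here $\phi$ runs over maps $J\to R\sqcup J\sqcup\{\infty\}$ without fixed points, and $S_\phi$ is defined with $D_{p,\phi(p)}$ in place of $D_p$. The coefficient $c_\phi\ge0$ is the product of the corresponding coefficients above. The forms $S_\phi$ and the set of $\phi$ with $c_\phi>0$ depend only on the similarity class.

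Fix $\phi$ with $c_\phi>0$. Form a graph without loops on $R\sqcup\{p',p''\,;\,p\in J\}$ with exactly the following edges.

- Distinct $q_1,q_2\in R$ are joined by $-a_{q_1q_2}$ edges.
- The vertex $p'$ is joined by one edge to $\phi(p)$ if $\phi(p)\in R$, and to $\phi(p)''$ if $\phi(p)\in J$.
- The vertex $p''$ is joined to $q\in R$ by $-a_{q\underline p}-\delta_{q,\phi(p)}$ edges.

The last number is nonnegative, because $\phi(p)=q$ and $c_\phi>0$ imply $a_{q\underline p}\neq0$. Take the dominant weight with value $\lambda_q$ at $q\in R$, value $\delta_{\phi(p),\infty}$ at $p'$, and a large integer value $L$ at $p''$. Denote the operators and the form of this Kac–Moody datum by $D^L$ and $S^L$.

Let $y\mapsto y^\#$ replace each letter $p\in J$ by $p''p'$. By construction, for a word $y$,

$$D^L_q\,y^\#=(D_qy)^\#\quad(q\in R),\qquad D^L_{p'}D^L_{p''}\,y^\#=(L+O(1))\,(D_{p,\phi(p)}y)^\#\quad(p\in J).$$

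Therefore

$$S_\phi(x,y)=\lim_{L\to\infty}L^{-|J|}S^L(x^\#,y^\#).$$

So $S_\phi$ is symmetric and positive semidefinite. By (1.1) the same holds for $S_{A,\lambda}$, and its kernel is $\bigcap_{c_\phi>0}\ker S_\phi$. ∎

## 2. Nakajima's Quiver Variety

Let $(I,H)$ be a quiver with a fixed point free involution $h\mapsto\bar h$ that reverses arrows. Fix an orientation $H=\Omega\sqcup\overline\Omega$, and put $\epsilon=1$ on $\Omega$ and $\epsilon=-1$ on $\overline\Omega$. We assume that the number $c_{ij}$ of arrows from $i$ to $j$ is finite. The matrix of the quiver is $A^0=(a^0_{ij})=(2\delta_{ij}-c_{ij})$.

Fix an $I$-graded space $W=W^1\oplus\cdots\oplus W^r$ with finite-dimensional pieces. For a graded space $V$ of dimension $\alpha=\sum n_i\alpha_i$, consider families

$$x_h\colon V_{{\rm out}(h)}\to V_{{\rm in}(h)},\qquad t_i\colon V_i\to W_i,\qquad s_i\colon W_i\to V_i$$

satisfying

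$$\mu_i=\sum_{{\rm out}(h)=i}\epsilon(h)\,x_{\bar h}x_h+s_it_i=0\qquad(i\in I).$$

Such a triple is *stable* if $\ker t$ contains no nonzero graded $x$-stable subspace. The quotient $\mathfrak X(\alpha)$ of the set of stable triples by $\prod GL(V_i)$ is smooth and symplectic. If it is nonempty, its dimension is $2d(\alpha)$, where

$$d(\alpha)=\sum_i n_i\dim W_i-\tfrac12\sum_{i,j}a^0_{ij}n_in_j .$$

Define $\mathcal L(\alpha)\subset\mathfrak X(\alpha)$ by three conditions.

- **(L1)** There is a complete graded $x$-stable flag in $V$ such that every loop in $\Omega$ acts by zero on its successive quotients.
- **(L2)** For every loop $h\in\overline\Omega$, the map $x_h$ is regular semisimple.
- **(L3)** There are graded $x$-stable subspaces $U^1\supset\cdots\supset U^r$ with $s(W^k)\subset U^k$ and $t(U^k)\subset\bigoplus_{l>k}W^l$.

For $r=1$, stability makes (L3) equivalent to $s=0$, so $\mathcal L(\alpha)$ is the variety of [KKS2]. For a quiver without loops it is the tensor product variety of [N2]. We write $H_{\rm top}$ for complex Borel–Moore homology in degree $2d(\alpha)$.

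For the rest of this section the quiver has no loops. We write $p,q$ for vertices and $\beta$ for dimension vectors, and put

$$N_p(\beta)=\dim W_p-\sum_qa^0_{pq}\beta_q .$$

The *Hecke correspondence* $\mathfrak P_p(\beta)$ parametrizes stable triples of dimension $\beta+p$ together with a graded subspace $V'$ of dimension $\beta$ containing the images of $x$ and $s$. Restricting to $V'$ and forgetting $V'$ give maps

$$\mathfrak X(\beta)\xleftarrow{\ \pi_1\ }\mathfrak P_p(\beta)\xrightarrow{\ \pi_2\ }\mathfrak X(\beta+p).$$

The equations $\mu=0$ define $\mathfrak P_p(\beta)$ as a smooth scheme. Indeed, for fixed $V'$ the map $\mu$ takes values in the graded maps $V\to V'$. A vector annihilating the image of $d\mu$ is a graded map $V'\to V$ whose image is $x$-stable and lies in $\ker t$, so it is zero.

Let $o_{pq}$ be the number of arrows in $\Omega$ from $p$ to $q$. Put $M_\beta=H_{\rm top}(\mathcal L(\beta))$ and $M=\bigoplus M_\beta$, and let $\mathbf 1\in M_0$ be the class of the point. Pullbacks between smooth varieties are taken with supports. If there are infinitely many vertices, the next theorem is read on each finite full subquiver.

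**Theorem 2.1** (Nakajima [N1, §§5, 9, 10], [N2]).

*(a) The variety $\mathcal L(\beta)$ is closed and Lagrangian, and $\mathfrak P_p(\beta)$ has dimension $d(\beta)+d(\beta+p)$. The maps $\pi_1,\pi_2$ are proper, and $\pi_1^{-1}\mathcal L(\beta)=\pi_2^{-1}\mathcal L(\beta+p)$.*

*(b) The operators*

$$F_p=(-1)^{\sum_qo_{pq}\beta_q}\,\pi_{2*}\pi_1^*\colon M_\beta\to M_{\beta+p},\qquad E_p=(-1)^{\dim W_p-1+\sum_qo_{qp}\beta_q}\,\pi_{1*}\pi_2^*\colon M_{\beta+p}\to M_\beta$$

*satisfy $[E_p,F_q]=\delta_{pq}N_p(\beta)$ on $M_\beta$. They make $M$ an integrable module over the Kac–Moody algebra of $A^0$. It is isomorphic to the tensor product of the irreducible modules with highest weights $(\dim W_p^k)_p$, $1\le k\le r$.*

*(c) The components $Z$ of the varieties $\mathcal L(\beta)$ form a crystal. It is canonically isomorphic to the tensor product of the crystals for $W^1,\dots,W^r$.*

*(d) If $r=1$ and $\varepsilon_p(Z)=l$, then $F_p[Z]=\pm(l+1)[\tilde f_pZ]$ modulo classes of components with $\varepsilon_p>l+1$.*

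In (b), Nakajima shows that the unsigned operators commute at different vertices and have commutator $(-1)^{N_p(\beta)-1}N_p(\beta)$ at the same vertex. Our signs turn these identities into the stated relations.

In (c), $\varepsilon_p(Z)$ is the generic codimension in $V_p$ of the sum of the images of all maps ending at $p$, including $s_p$. Replacing $V_p$ by that sum gives generic points of a component $Z^{\rm top}$. The pair $(Z^{\rm top},\varepsilon_p(Z))$ determines $Z$. If $\varepsilon_p(Z)+N_p(\beta)>0$, then $\tilde f_pZ$ corresponds to $(Z^{\rm top},\varepsilon_p(Z)+1)$. Otherwise $\tilde f_pZ=0$.

## 3. The Split Quiver Variety

Fix dominant weights $\lambda^1,\dots,\lambda^r$, and put $\lambda=\sum\lambda^k$. Choose a quiver $(I,H)$ and spaces $W^k$ such that

$$(A^0,(\dim W_i^k)_i)\ \text{ is similar to }\ (A,(\lambda_i^k)_i)\qquad(1\le k\le r). \tag{3.1}$$

This is possible by (S). For example, put $a^0_{ij}=a^0_{ji}=a_{ij}$ when $i$ is real. When $i,j$ are both imaginary, put $a^0_{ij}=0$ if $a_{ij}=0$ and $a^0_{ij}=-2$ otherwise. Take $\dim W_i^k=\lceil\lambda_i^k\rceil$. In the setting of [KKS2] one may simply take $A^0=A$. For $r=1$, the variety $\mathcal L(\alpha)$ is the $\mathcal L(\lambda;\alpha)$ of the introduction.

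Choose a loop $\sigma_i\in\Omega$ at each imaginary $i$. The *split quiver* has vertex set $\tilde I$. For $p\ne q$, its arrows $p\to q$ are copies of the arrows $\underline p\to\underline q$ other than the $\sigma_i$ and $\bar\sigma_i$. Thus there are $-a^0_{\underline p\,\underline q}$ of them.

The split quiver has no loops and inherits an orientation. We frame it by $W_p^k=W^k_{\underline p}$ and denote its varieties by $\tilde{\mathfrak X}(\beta)$ and $\tilde{\mathcal L}(\beta)$. From now on $M$, $E_p$, $F_p$, $N_p$ and $\mathfrak P_p$ refer to this quiver. All of these are compatible with the action of $\mathfrak S$.

Let $\beta$ be thin. Consider families of numbers $z_{h,p}$, indexed by $p\in J(\beta)$ and the loops $h$ at $\underline p$. Let $\mathbb D_\beta$ be the set of families such that, for each $i$, the $z_{\bar\sigma_i,p}$ are pairwise distinct. Define $C_\beta\subset\mathbb D_\beta$ by requiring that $z_{h,p}=0$ for $h\in\Omega$, and that for each loop $h\in\overline\Omega$ the $z_{h,p}$ are pairwise distinct. The variety $C_\beta$ is irreducible, and $\mathfrak S_\beta$ acts freely on $\mathbb D_\beta$.

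**Proposition 3.1.** *Let $\alpha=\underline\beta$, and let $\mathfrak X^\circ(\alpha)$ be the open set where all $x_{\bar\sigma_i}$ are regular semisimple. There is an étale Galois covering*

$$\rho\colon\tilde{\mathfrak X}(\beta)\times\mathbb D_\beta\longrightarrow\mathfrak X^\circ(\alpha)$$

*with group $\mathfrak S_\beta$, such that $\rho^{-1}\mathcal L(\alpha)=\tilde{\mathcal L}(\beta)\times C_\beta$. The variety $\mathcal L(\alpha)$ is locally closed and Lagrangian.*

*Proof.* For imaginary $i$, write $V_i$ as the sum of lines $V_p$, where $p\in J(\beta)$ lies over $i$. Let $\Sigma$ be the variety of stable triples for which every $x_{\bar\sigma_i}$ is diagonal with distinct entries. Diagonalization gives

$$\mathfrak X^\circ(\alpha)=\Sigma\Big/\Bigl(\prod_pGL(V_p)\rtimes\mathfrak S_\beta\Bigr).$$

Cut all maps into blocks. The blocks fall into three groups:

- a triple $(\tilde x,\tilde t,\tilde s)$ for the split quiver;
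- the diagonal entries $z\in\mathbb D_\beta$ of the loops;
- the off-diagonal entries of the $x_{\sigma_i}$.

In the $(p,p)$ block of $\mu_i$, the terms $\epsilon(h)z_{\bar h,p}z_{h,p}$ cancel in pairs. What remains is the moment map of the split quiver at $p$. For $p\neq q$ over $i$, the $(q,p)$ entry of $\mu_i=0$ reads

$$(z_{\bar\sigma_i,q}-z_{\bar\sigma_i,p})\,(x_{\sigma_i})_{qp}=-\sum_{\substack{{\rm out}(h)=i\\ h\ne\sigma_i,\bar\sigma_i}}\epsilon(h)(x_{\bar h}x_h)_{qp}-\tilde s_q\tilde t_p. \tag{3.2}$$

This expresses the third group as a regular function of the first two.

An $I$-graded $x$-stable subspace is stable under the $x_{\bar\sigma_i}$. It is therefore $\tilde I$-graded, and hence $\tilde x$-stable. Conversely, (3.2) gives:

$(*)$ *An $\tilde I$-graded $\tilde x$-stable subspace that is preserved by $st$ is $x$-stable.*

Applying this to subspaces of $\ker t$, we see that $(x,t,s)$ is stable exactly when $(\tilde x,\tilde t,\tilde s)$ is. Thus $\Sigma/\prod GL(V_p)=\tilde{\mathfrak X}(\beta)\times\mathbb D_\beta$, which gives $\rho$.

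Suppose that $(x,t,s)$ satisfies (L1)–(L3). The same subspaces verify (L1) and (L3) for the split triple. The $z_{h,p}$ are the scalars by which the loop $h$ acts on the successive quotients of the flag, so they are its eigenvalues. Hence $z\in C_\beta$.

Conversely, take a point of $\tilde{\mathcal L}(\beta)\times C_\beta$, and put $U^0=V$ and $U^{r+1}=0$. Since $\tilde x$ is nilpotent, the chain $U^\bullet$ refines to a complete $\tilde I$-graded $\tilde x$-stable flag. We have $st(U^k)\subset U^{k+1}$, so $st$ preserves this flag. By $(*)$ the flag is $x$-stable, and (L1)–(L3) follow.

Finally, the off-diagonal entries of $x_{\sigma_i}$ do not contribute to the symplectic form on $\Sigma$, because $x_{\bar\sigma_i}$ is diagonal. The form therefore pulls back to the sum of the form on $\tilde{\mathfrak X}(\beta)$ and the form pairing $z_{h,p}$ with $z_{\bar h,p}$. For the latter, $C_\beta$ is Lagrangian. ∎

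Let $\Theta$ be the free supercommutative algebra on generators $\theta_p$ of parity $|\underline p|$, one for each imaginary $p$. Let $\partial_p$ be the left superderivation $\partial/\partial\theta_p$. Let $\Theta_\beta$ be the line spanned by $\prod_{p\in J(\beta)}\theta_p$.

The covering $\rho$ and the character $\Theta_\beta$ of $\mathfrak S_\beta$ define a local system $\mathcal E$ on $\mathcal L(\alpha)$. Its monodromy is the sign of the permutation of the eigenvalues of the $x_{\bar\sigma_i}$, $i\in I^{\rm odd}$. Since $C_\beta$ is irreducible, pushforward along $\rho$ gives the following description by coinvariants.

**Corollary 3.2.** *The components of $\mathcal L(\underline\beta)$ correspond to the $\mathfrak S_\beta$-orbits of components of $\tilde{\mathcal L}(\beta)$. Moreover $H_{\rm top}(\mathcal L(\underline\beta),\mathcal E)=(M_\beta\otimes\Theta_\beta)_{\mathfrak S_\beta}$, so that*

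$$\mathcal H:=\bigoplus_{\alpha\in Q_+}H_{\rm top}(\mathcal L(\alpha),\mathcal E)=\Bigl(\bigoplus_{\beta\ \rm thin}M_\beta\otimes\Theta_\beta\Bigr)_{\mathfrak S}.$$

We write $[m\otimes\theta]$ for the class of $m\otimes\theta$ in $\mathcal H$.

## 4. Module Structure on $\mathcal H$

Let $p$ lie over an imaginary index $i$, and suppose that $\beta+p$ is thin. Write $\underline\beta=\sum n_j\alpha_j$, and let $\mathcal V_q$ denote the tautological bundles. The targets of the maps leaving $p$ form a bundle

$$\mathcal R=\bigoplus_{\nu\in I\sqcup\{1,\dots,r\}}\mathcal R_\nu$$

of rank $N=N_p(\beta)$. For $j\in I$, the summand $\mathcal R_j$ is the sum of the $\mathcal V_q$ over all arrows $p\to q$ with $\underline q=j$. Its rank is $-a^0_{ij}n_j$. For $1\le k\le r$, the summand $\mathcal R_k$ is $W_i^k$.

Since $\dim V_p=1$, the map $\pi_2$ identifies $\mathfrak P_p(\beta)$ with the locus where all maps ending at $p$ vanish. A point of this locus consists of a point of $\tilde{\mathfrak X}(\beta)$ and a line in $\mathcal R$. Hence $\pi_1$ is the projective bundle $\mathbf P(\mathcal R)$, with $\mathcal O(-1)=\mathcal V_p$.

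On all of $\tilde{\mathfrak X}(\beta+p)$, stability makes $\mathcal V_p$ a subbundle of $\mathcal R$. Since $\mu_p=0$, the maps ending at $p$, with their signs in $\mu_p$, form a section of ${\rm Hom}(\mathcal R/\mathcal V_p,\mathcal V_p)$. Its zero scheme is $\mathbf P(\mathcal R)$, which has the expected codimension $N-1$. So the normal bundle of $\pi_2$ is the relative cotangent bundle $T^*_{\pi_1}$.

Fix $\nu$. Let $\zeta\in T=\mathbf C^*$ multiply the maps from $V_p$ to $\mathcal R_\nu$ by $\zeta$, and the reverse maps by $\zeta^{-1}$. This action preserves $\mu$, stability and $\tilde{\mathcal L}(\beta+p)$. Linearize the $\mathcal V_q$ by the trivial action on the $V_q$, and twist the summand $\mathcal R_\nu$ of $\mathcal R$ by the character $\zeta$. The two preceding paragraphs then hold equivariantly.

We use equivariant Borel–Moore homology [EG]. Let $u$ be the first Chern class of the character $\zeta$. Every $m\in M_{\beta+p}$ has a unique equivariant lift, since it has top degree. As $T$ acts trivially on $\tilde{\mathfrak X}(\beta)$, we have $H^T_*(\tilde{\mathcal L}(\beta))=H_*(\tilde{\mathcal L}(\beta))[u]$. We may therefore define $E_{p,\nu}\colon M_{\beta+p}\to M_\beta$ by

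$$\pm\,\pi_{1*}\bigl(c_1^T(\mathcal V_p)\cap\pi_2^*m\bigr)=u\,E_{p,\nu}m+m',\qquad m'\in H_{{\rm top}-2}(\tilde{\mathcal L}(\beta)),$$

where the sign is that of $E_p$.

**Lemma 4.1.** *(a) On $M_\beta$ we have $E_{p,\nu}F_p={\rm rank}\,\mathcal R_\nu$.*

*(b) If $\beta+p+q$ is thin, then $E_{p,\nu}F_q=F_qE_{p,\nu}$ on $M_{\beta+p}$.*

*Proof.* (a) Both sides vanish if $N=0$, so let $N>0$. By the self-intersection and projection formulas, the unsigned composite is the cap product with

$$\pi_{1*}\bigl(c_1^T(\mathcal O(-1))\,c^T_{N-1}(T^*_{\pi_1})\bigr).$$

Put $\xi=c_1^T(\mathcal O(1))$ and $c=c_1^T(\mathcal R)$. Then

$$c^T_{N-1}(T_{\pi_1})=N\xi^{N-1}+(N-1)c\,\xi^{N-2}+\cdots,\qquad\pi_{1*}\xi^{N-1}=1,\qquad\pi_{1*}\xi^N=-c.$$

So the class above is $(-1)^{N-1}c$. The signs of $E_p$ and $F_p$ multiply to $(-1)^{N-1}$, and the coefficient of $u$ in $c$ is ${\rm rank}\,\mathcal R_\nu$.

(b) Note that $q\ne p$. The two composites are computed by the fiber products

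$$Y=\mathfrak P_q(\beta+p)\times_{\tilde{\mathfrak X}(\beta+p+q)}\mathfrak P_p(\beta+q),\qquad Y'=\mathfrak P_p(\beta)\times_{\tilde{\mathfrak X}(\beta)}\mathfrak P_q(\beta).$$

The scheme $Y$ is cut out of $\mathfrak P_q(\beta+p)$ by setting the maps ending at $p$ equal to zero. The equations $\mu=0$ then become those of $\mathfrak P_q(\beta)$. The maps leaving $p$ give an arbitrary line in the bundle $\mathcal R$ of the smaller representation. Thus $Y\cong Y'$ as schemes.

This scheme is a projective bundle over $\mathfrak P_q(\beta)$. It is smooth of dimension $d(\beta+p)+d(\beta+q)$, which is the expected dimension of both fiber products. Both are therefore transversal.

The isomorphism respects $T$, the bundle $\mathcal V_p$, and the maps to $\tilde{\mathfrak X}(\beta+p)$ and $\tilde{\mathfrak X}(\beta+q)$. By base change, the two unsigned equivariant composites agree. The signs agree as they do for $E_pF_q$ and $F_qE_p$. Since $T$ acts trivially on $\mathfrak P_q(\beta)$, taking the coefficient of $u$ proves (b). ∎

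For imaginary $p$ over $i$, define on $M_{\beta+p}$

$$E_p^A=\sum_{j:\,a^0_{ij}\ne0}\frac{a_{ij}}{a^0_{ij}}\,E_{p,j}+\sum_{k:\,W^k_i\ne0}\frac{\lambda_i^k}{\dim W_i^k}\,E_{p,k}.$$

The sum is finite, because $E_{p,j}=0$ when $n_j=0$. Put $E^A_p=0$ on $M_\beta$ when $\beta_p=0$. For real $p$ put $E_p^A=E_p$. Theorem 2.1(b), Lemma 4.1 and (3.1) give

$$E_p^AF_q-F_qE_p^A=\delta_{pq}\,\langle h_{\underline p},\lambda-\underline\beta\rangle\quad\text{on }M_\beta,\ \text{ whenever }\beta+q\text{ is thin}. \tag{4.1}$$

Let $\mathfrak h$ act on $H_{\rm top}(\mathcal L(\alpha),\mathcal E)$ by $\lambda-\alpha$. For real $i$, let $e_i$ and $f_i$ be induced by $E_i\otimes1$ and $F_i\otimes1$. For imaginary $i$ and $m\otimes\theta\in M_\beta\otimes\Theta_\beta$, put

$$f_i[m\otimes\theta]=[F_qm\otimes\theta_q\theta],\qquad e_i[m\otimes\theta]=\sum_{p\in J(\beta),\ \underline p=i}[E_p^Am\otimes\partial_p\theta].$$

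Here $q$ is any vertex over $i$ outside $J(\beta)$. These operators are well defined by $\mathfrak S$-equivariance.

**Proposition 4.2.** *These operators make $\mathcal H$ a $\hat{\mathfrak g}$-module.*

*Proof.* Only the relation $[e_i,f_j]=\delta_{ij}h_i$ needs proof. Suppose that $i,j$ are imaginary, and take $q\notin J(\beta)$ over $j$. In $e_if_j[m\otimes\theta]$, the term $p=q$ occurs only if $i=j$. By (4.1) it equals $h_i[m\otimes\theta]$. Each other term is

$$[E^A_pF_qm\otimes\partial_p(\theta_q\theta)]=(-1)^{|i||j|}[F_qE^A_pm\otimes\theta_q\partial_p\theta].$$

These terms add up to $(-1)^{|i||j|}f_je_i[m\otimes\theta]$. If $i$ or $j$ is real, the relation follows directly from (4.1). ∎

**Theorem 4.3.** *Let $A$ be any Borcherds–Cartan matrix satisfying (S), let $I^{\rm odd}\subset I^{\rm im}$, and let $\lambda^1,\dots,\lambda^r$ be dominant. For every choice (3.1), the space $\mathcal H$ is a $\mathfrak g$-module, and*

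$$\bigoplus_{\alpha\in Q_+}H_{\rm top}(\mathcal L(\alpha),\mathcal E)\;\cong\;V(\lambda^1)\otimes\cdots\otimes V(\lambda^r).$$

*Proof.* **The case $r=1$.** For a word $y=p_1\cdots p_n$, write $F_y=F_{p_1}\cdots F_{p_n}$, and extend this notation linearly. By Theorem 2.1(b), the vectors $F_y\mathbf 1$ span $M$. Hence $\mathcal H$ is a highest weight module of highest weight $\lambda$. It remains to show that no nonzero vector of another weight is killed by all $e_i$.

Let $\beta\ne0$ be thin. We first claim that a vector $m\in M_\beta$ killed by all $E_p^A$ is zero. Write $m=F_y\mathbf 1$ with $y\in\mathcal F_\beta\otimes\mathbf C$. By (4.1), $E_p^AF_x\mathbf 1=F_{D_px}\mathbf 1$ for every word $x$ of thin content. So $y\in\ker S_{A,\lambda}$.

By Proposition 1.1, $y$ also lies in the kernel of the form for $(A^0,(\dim W_i))$. The operators $D_p$ for that datum describe the action of the $E_p$ in the same way. Thus every monomial in the $E_p$ that maps $M_\beta$ to $M_0$ kills $m$. Since $M$ is irreducible, $m=0$.

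Now let $v\in\mathcal H$ have weight $\lambda-\underline\beta$ and be killed by all $e_i$. By averaging, write $v=[m\otimes\theta]$ with $\theta\neq0$ and $m\otimes\theta$ invariant under $\mathfrak S_\beta$. For a finite group, invariants inject into coinvariants. Hence $E_im=0$ for real $i$.

For imaginary $i$, the terms in the sum defining $e_iv$ are conjugate under $\mathfrak S_\beta$. They have the same class, which must then be zero. The term $E^A_pm\otimes\partial_p\theta$ is invariant under $\mathfrak S_{\beta-p}$, so $E_p^Am=0$. The claim gives $m=0$, and therefore $\mathcal H\cong V(\lambda)$.

**The case $r>1$.** We use induction on $r$. A prime marks objects attached to $W'=W^2\oplus\cdots\oplus W^r$. We write $M^1$ and $\mathcal H^1$ for the spaces attached to $W^1$.

*Step 1: a map $\tau\colon M'\to M$.* Let $\mathfrak Y(\beta)\subset\tilde{\mathfrak X}(\beta)$ be the locus where the $W^1$-component of $\tilde t$ vanishes. It is the vector bundle $\bigoplus_p{\rm Hom}(W_p^1,\mathcal V_p)$ over $\tilde{\mathfrak X}'(\beta)$. Its intersection with $\tilde{\mathcal L}(\beta)$ is its restriction to $\tilde{\mathcal L}'(\beta)$. Define $\tau$ by pulling back to $\mathfrak Y(\beta)$, pushing forward, and multiplying by $(-1)^{\sum_p\beta_p\dim W_p^1}$.

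The defining equations give

$$\pi_2^{-1}\mathfrak Y(\beta+p)=\mathfrak P'_p(\beta)\times_{\tilde{\mathfrak X}'(\beta)}\mathfrak Y(\beta).$$

This scheme is smooth. Its codimension in $\mathfrak P_p(\beta)$ is $\sum_q(\beta+p)_q\dim W_q^1$, which is the codimension of $\mathfrak Y(\beta+p)$. Base change therefore gives $E_p\tau=\tau E'_p$.

Equivariant base change likewise gives $E_{p,\nu}\tau=\tau E'_{p,\nu}$. Here $E'_{p,1}=0$, since the torus attached to $W^1$ acts trivially on the primed objects. Hence $\tau$ also intertwines the operators $E_p^A$ in thin degrees.

*Step 2: $\tau(M')$ generates $M$ under the $F_p$.* By supports, $F_pM$ lies in the span of the $[Z]$ with $\varepsilon_p(Z)>0$. These two spaces are equal. Indeed, their codimensions in $M_\beta$ count, respectively, the $\mathfrak{sl}_2$-summands of $M$ and the $p$-strings of the crystal that begin in degree $\beta$. By Theorem 2.1(b),(c), both numbers are determined in the same way by the character of $M$.

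Suppose that $\varepsilon_p(Z)=0$ for all $p$. At a generic point of $Z$, the images of $\tilde x$ and $\tilde s$ span $V$. Since $\tilde x$ is nilpotent, the image of $\tilde s$ generates $V$. Then $U^1=V$ in (L3), so $Z\subset\mathfrak Y(\beta)$ and $[Z]\in\tau(M')$. Induction on $\beta$ completes the step.

*Step 3: the isomorphism for the split quiver.* Work on a finite full subquiver. By Step 1, $\tau\in{\rm Hom}(M',M)$ is a highest weight vector of weight $(\dim W_p^1)_p$. For each $p$, the space ${\rm Hom}(M',M)$ embeds in a product of finite-dimensional $\mathfrak{sl}_2$-modules. Hence $F_p^{\dim W_p^1+1}$ kills $\tau$.

The presentation of irreducible integrable modules [Kac, Corollary 10.4] now gives a homomorphism

$$\Phi\colon M^1\otimes M'\to M,\qquad\Phi(\mathbf 1\otimes m)=\tau(m).$$

It is surjective by Step 2, and so it is bijective by Theorem 2.1(b). (Compare [N2] and [FL] for this step.)

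The subspace $\mathbf 1\otimes M'$ generates $M^1\otimes M'$ under the $F_p$. So $\Phi$ is unique. It therefore glues over the finite subquivers and is $\mathfrak S$-equivariant.

In thin degrees, $\Phi^{-1}E_p^A\Phi$ and $E_p^A\otimes1+1\otimes E_p^A$ both satisfy (4.1). They agree on $\mathbf 1\otimes M'$ by Step 1. Hence they are equal.

*Step 4: coinvariants.* Define $\mathcal H^1\otimes\mathcal H'\to\mathcal H$ by

$$[m\otimes\theta]\otimes[m'\otimes\theta']\longmapsto[\Phi(m\otimes m')\otimes\theta\theta'],$$

using representatives whose degrees $\beta,\beta'$ have thin sum. The group $\mathfrak S$ acts transitively on such pairs with given images in $Q_+$, and the stabilizer acts through $\mathfrak S_\beta\times\mathfrak S_{\beta'}$. So the map is well defined and bijective.

By Step 3 and the sign rules for $\theta_q$ and $\partial_p$, it is a homomorphism of $\hat{\mathfrak g}$-modules. The induction hypothesis and the case $r=1$ finish the proof. ∎

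## 5. Crystal Structure on the Irreducible Components

Let $\mathcal B^{\lambda^1,\dots,\lambda^r}$ be the set of components of all the $\mathcal L(\alpha)$. Write a component as $\Lambda=\rho(Z\times C_\beta)$. Put ${\rm wt}\,\Lambda=\lambda-\underline\beta$. Put $\varepsilon_i(\Lambda)=\varepsilon_i(Z)$ for real $i$ and $\varepsilon_i(\Lambda)=0$ for imaginary $i$. Set $\varphi_i=\varepsilon_i+\langle h_i,{\rm wt}\rangle$.

Choose $p$ over $i$ with $\beta+p$ thin. Define $\tilde f_i\Lambda$ to be the component determined by $\tilde f_pZ$, or $0$ if $\tilde f_pZ=0$. For imaginary $i$, we have $\tilde f_pZ=\mathbf P(\mathcal R)|_Z$. By (3.1), this is nonempty exactly when $\varphi_i(\Lambda)>0$.

**Proposition 5.1.** *(a) For $r=1$, these are the operators $\tilde f_i$ of [KKS2].*

*(b) There is a weight-preserving isomorphism of crystal graphs $\mathcal B^{\lambda^1,\dots,\lambda^r}\cong\mathcal B^{\lambda^1}\otimes\cdots\otimes\mathcal B^{\lambda^r}$.*

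*Proof.* (a) We recall the definition in [KKS2, §§3–4]. At a generic point of $\Lambda$, take the smallest $x$-stable subspace containing all $V_j$ with $j\ne i$. Its codimension is denoted $\varepsilon^{\rm or}_i(\Lambda)$, and restriction to it gives a component $\Lambda^{\rm top}$. The pair $(\Lambda^{\rm top},\varepsilon_i^{\rm or})$ determines $\Lambda$. Their operator raises the second entry by one if $\varphi_i>0$, and is zero otherwise.

Since $s=0$, the graded $x$-stable and $\tilde x$-stable subspaces coincide, and restriction to them commutes with cutting into blocks. For real $i$, their rule is thus the rule recalled after Theorem 2.1. For imaginary $i$, a generic point of $\tilde f_i\Lambda$ contains a generic point of $\Lambda$ as a subrepresentation of codimension $\alpha_i$. So $\Lambda^{\rm top}$ is unchanged and $\varepsilon_i^{\rm or}$ increases by one.

(b) The isomorphism of Theorem 2.1(c) is canonical, hence $\mathfrak S$-equivariant. Orbits of tuples $(Z_1,\dots,Z_r)$ of thin total degree correspond to tuples of orbits. This gives the bijection.

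For real $i$, the two tensor product rules are identical. For imaginary $i$, we have $\varepsilon_p=0$ on every factor, so $\tilde f_p$ acts on the first factor with $N_p>0$. By (3.1), this is the first factor with $\varphi_i>0$. That is the tensor product rule for an imaginary index [KKS2, §1]. ∎

From now on $r=1$. Let $\mathfrak S_Z\subset\mathfrak S_\beta$ be the stabilizer of $Z$. For a monomial $\theta\in\Theta_\beta$, put

$$[\Lambda]=|\mathfrak S_Z|^{-1}\bigl[[Z]\otimes\theta\bigr],\qquad[0]=0 .$$

If $I^{\rm odd}=\emptyset$, this is the fundamental class of $\Lambda$. In general it is defined up to sign. It is nonzero exactly when $\mathfrak S_Z$ acts trivially on $\Theta_\beta$, that is, when $\mathcal E$ is trivial on a dense open subvariety of $\Lambda$. By Corollary 3.2 and Theorem 4.3, the nonzero classes $[\Lambda]$ form a basis of $V(\lambda)$.

**Theorem 5.2.** *Let $l=\varepsilon_i^{\rm or}(\Lambda)$. Then*

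$$f_i[\Lambda]=\begin{cases}\pm(l+1)[\tilde f_i\Lambda]+\displaystyle\sum_{\varepsilon_i^{\rm or}(\Lambda')>l+1}c_{\Lambda'}[\Lambda']&\text{if }a_{ii}=2,\\[2mm] \pm(l+1)[\tilde f_i\Lambda]&\text{if }a_{ii}=0,\\[1mm] \pm[\tilde f_i\Lambda]&\text{if }a_{ii}<0.\end{cases}$$

*For every $n\ge0$, the subspace $f_i^nV(\lambda)$ is spanned by the $[\Lambda]$ with $\varepsilon_i^{\rm or}(\Lambda)\ge n$.*

*Proof.* For real $i$, the operator $\tilde f_i$ commutes with $\mathfrak S_\beta$ and is injective where it is nonzero. So it preserves stabilizers, and the formula follows from Theorem 2.1(d).

Let $i$ be imaginary. Both sides vanish if $\mathcal R=0$. Otherwise put $Z^+=\mathbf P(\mathcal R)|_Z$, so that $F_p[Z]=\pm[Z^+]$. The stabilizer of $p$ in $\mathfrak S_{Z^+}$ is $\mathfrak S_Z$. Hence $f_i[\Lambda]=\pm c\,[\tilde f_i\Lambda]$, where $c$ is the size of the orbit $\mathfrak S_{Z^+}\,p$. This orbit lies in

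$$K=\{q\in J(\beta+p)\;;\;\underline q=i,\ \varepsilon_q(Z^+)=1\}.$$

If $a_{ii}<0$, there is an arrow from $p$ to every other vertex over $i$. A generic line in $\mathcal R$ makes those arrows nonzero. So $K=\{p\}$ and $c=1$.

If $a_{ii}=0$, there are no arrows between vertices over $i$. The subrepresentation generated by the $V_j$, $j\neq i$, is then generically $\bigoplus_{q\notin K}V_q$. Hence $|K|=l+1$. Deleting the vertices of $K$ maps $Z^+$ onto an irreducible subset $Z^-$ of a smaller variety $\tilde{\mathcal L}$.

The fiber product over $Z^-$ of $|K|$ copies of $\mathbf P(\mathcal R)$ is an irreducible subset of $\tilde{\mathcal L}(\beta+p)$ containing $Z^+$. It therefore equals $Z^+$. So every permutation of $K$ preserves $Z^+$, and $c=l+1$.

The formulas show that $f_i^nV(\lambda)$ lies in the stated span. Conversely, $f_i^l[\Lambda^{\rm top}]$ is a nonzero multiple of $[\Lambda]$ plus classes with $\varepsilon_i^{\rm or}>l$. Descending induction on $l$ in each weight space gives the reverse inclusion. ∎

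Suppose that $I^{\rm odd}=\emptyset$. Theorem 5.2 then says that the fundamental classes form a *dual perfect basis* in the sense of [KKKS], with graph $\mathcal B^\lambda$. As a consequence we obtain the crystal theorem. Its symmetric case is the main result of [KKS2].

**Corollary 5.3.** *Suppose in addition that $A$ is symmetrizable, even and integral, and that $\lambda$ is integral, so that $B(\lambda)$ is defined by [JKK]. Then $\mathcal B^\lambda\cong B(\lambda)$. The transition matrix between the fundamental classes and the classical limit of the lower global basis is triangular, with this isomorphism along the diagonal.*

*Proof.* The classical limit of the lower global basis is a dual perfect basis with graph $B(\lambda)$ [KKKS, §4]. We compare the two bases by the argument of [BK, KKKS].

Fix a sequence $(i_1,i_2,\dots)$ in which every index occurs infinitely often. The *string* of a basis vector records how many times $\tilde e_{i_1}$ can be applied, then $\tilde e_{i_2}$, and so on. It determines the vector, because $V(\lambda)/\sum f_iV(\lambda)$ is one-dimensional. By [KKKS, Proposition 5.1], the span of the basis vectors whose strings are lexicographically at least a given sequence does not depend on the dual perfect basis.

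So there is a string-preserving bijection between the two bases, and the transition matrix is triangular along it. The determinant of an invertible triangular matrix has exactly one nonzero term. The bijection is therefore independent of the sequence. Taking $i_1=i$ shows that it commutes with $\tilde e_i$. It also preserves weights, so it is an isomorphism of crystals. ∎

Finally, the hypothesis (S) cannot be weakened for these varieties.

**Proposition 5.4.** *Let $A$ be any Borcherds–Cartan matrix, and let $(I,H)$ be a quiver. Suppose that for each dominant $\lambda$ there is a framing $W$ for which $\mathcal L(\alpha)$ is nonempty exactly when $\lambda-\alpha$ is a weight of $V(\lambda)$. Then $A$ satisfies (S).*

*Proof.* Apply Theorem 4.3 to $A^0$ with no odd indices. It shows that the nonempty $\mathcal L(\alpha)$ correspond to the weights of the irreducible $A^0$-module with highest weight $(\dim W_i)_i$.

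Let $j$ be real for $A$, and take $\lambda_k=\delta_{jk}$. Testing $\alpha=\alpha_k$ shows that $W$ is nonzero and concentrated at $j$. Testing $\alpha=2\alpha_j$ shows that $j$ carries no loop and $\dim W_j=1$. In particular, every real index of $A$ is real for $A^0$.

For another real index $i$, consider the largest $n$ with $\mathcal L(\alpha_j+n\alpha_i)\ne\emptyset$. By $\mathfrak{sl}_2$-theory it equals both $-a_{ij}$ and $-a^0_{ij}$. Since $A^0$ is symmetric, $a_{ij}=a_{ji}$. ∎
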